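\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand*{\ppara}[1]{\noindent\textbf{\textsf{#1}}\,\,}
\newcommand*{\B}{\mathbb{B}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\UU}{\mathcal{U}}
\newcommand*{\YY}{\mathcal{Y}}
\newcommand*{\dH}{d_{\mathrm{H}}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and sufficient conditions for well-posed Bayesian inverse problems, and the critical radius of stable priors}
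\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\ppara{Abstract:}
Sullivan (\textit{Inverse Probl.\ Imaging} 11:857--874, 2017) gave growth conditions under which a Bayesian posterior with a heavy-tailed prior is Hellinger--Lipschitz on a ball of a quasi-Banach data space.
This article replaces them by necessary and sufficient conditions.
For Gaussian noise in finite or infinite dimension, an arbitrary prior, and an arbitrary measurable forward map, there is an explicit critical radius: the posterior is Lipschitz on every smaller ball and is not uniformly continuous on any larger one.
If this radius is positive, the posterior is locally Lipschitz everywhere; if it is zero, every version of the posterior is discontinuous everywhere.
For $\alpha$-stable series priors and linear forward maps, positivity of the radius is characterised by a deterministic inequality, and the radius is computed exactly in the diagonal case.
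In particular, a Cauchy prior with polynomially decaying scales, observed in white noise, is ill-posed in every separable Banach data space.
\smallskip

\ppara{Keywords:} Bayesian inverse problems, heavy-tailed distribution, Hellinger metric, quasi-Banach spaces, stable distribution, white noise, well-posedness
\smallskip

\ppara{2020 Mathematics Subject Classification:} 65J22 (60B11, 60E07, 62F15, 62G35, 28C20)
\end{abstract}

\section{Introduction}

One of the main arguments for the Bayesian treatment of inverse problems is that it restores stability: the posterior distribution $\mu^y$ of the unknown $u$ should vary continuously with the data $y$, even when the classical solution does not.
Stuart (2010) made this precise for Bayesian inverse problems (BIPs) with Gaussian priors on function spaces, by proving that $y\mapsto\mu^y$ is Lipschitz on bounded sets in the Hellinger metric.
The result was extended to Besov priors by Dashti et al.\ (2012), to general priors under an integrability condition by Dashti and Stuart (2017), and to infinitely divisible priors by Hosseini (2017).
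The starting point of this article is the version of Sullivan (2017, Theorem 4.4), which admits quasi-Banach spaces and stable priors.
It gives Lipschitz continuity on the ball $\|y\|<r$ if, on that ball, the misfit $\Phi(u;\cdot)$ is bounded below by $M_1(\|u\|)$ and has Lipschitz constant at most $\exp M_2(\|u\|)$, and if
\begin{equation}\label{eq:Sullivan}
\E_{u\sim\mu_0}\bigl[\exp\bigl(2M_2(\|u\|)-M_1(\|u\|)\bigr)\bigr]<\infty .
\end{equation}

Later work has weakened these sufficient conditions.
Latz (2020) obtains continuity whenever the likelihood is continuous in $y$ and has a prior-integrable majorant, and Chada et al.\ (2019) obtain total variation continuity for stable sheets.
Sprungk (2020) proves Lipschitz estimates for bounded likelihoods, a setting that excludes infinite-dimensional data, and Cvetkovi\'c and Lie (2025) add lower bounds for perturbations of the misfit and the prior.
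Dolera and Mainini (2020) give sufficient conditions in terms of Fisher-type functionals.
The closest work on necessary conditions is that of Lasanen (2011), who shows that continuity of all posterior probabilities forces the model to be dominated, and that domination is not enough when the noise is spherically invariant.
These results do not decide whether a given BIP with infinite-dimensional Gaussian noise is well-posed.

The simplest heavy-tailed model shows informally what is at stake.
Let $y_n=u_n+\eta_n$, where the $\eta_n$ are standard normal and $u_n$ is Cauchy with width $n^{-2}$.
The prior odds of a large $u_n$ are about $n^{-2}$, and the likelihood multiplies them by about $\exp(y_n^2/2)$.
The posterior therefore switches from $u_n\approx0$ to $u_n\approx y_n$ as $|y_n|$ crosses $2\sqrt{\log n}$.
Such thresholding is familiar, and welcome, in sparse estimation (Johnstone and Silverman, 2004).
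However, a change of order $\sqrt{\log n}$ in the $n^{\text{th}}$ coordinate tends to zero in every Sobolev norm of negative order.
It will turn out that no other separable norm in which the noise is finite can repair this.

After the preliminaries of Section \ref{sec:notation}, the article has two aims.

Section \ref{sec:general} treats arbitrary priors.
It first records the exact replacement for \eqref{eq:Sullivan} for a general misfit (Theorem \ref{thm:misfit}, a form of a classical fact about Fisher information).
The main result, Theorem \ref{thm:main}, then decides well-posedness for Gaussian noise with no continuity, growth, or integrability hypothesis, and determines the supremum $r_*$ of the radii for which Sullivan's conclusion holds.
Theorem \ref{thm:space} decides whether any choice of data space makes a given BIP well-posed.

Section \ref{sec:stable} makes these criteria explicit for $\alpha$-stable series priors and bounded linear forward maps.
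Let $b_n$ be the scale of the $n^{\text{th}}$ term of the series after the forward map is applied.
In the diagonal case there is a formula for $r_*$ (Theorem \ref{thm:radius}), and a good data space exists if and only if $(b_n)\in\ell^p$ for \emph{every} $p>0$ (Theorem \ref{thm:decay}).
Theorem \ref{thm:linear} covers general linear maps.

\section{Background and notation}\label{sec:notation}

\subsection{General notation}

Throughout, $\UU$ and $\YY$ are real separable quasi-Banach spaces.
The quasi-norm $\|\cdot\|$ of $\YY$ is taken to be continuous, which the Aoki--Rolewicz theorem allows after an equivalent renorming.
Thus the balls $\B_r:=\{y\in\YY:\|y\|<r\}$ are open, although they need not be convex.
The space $\HH:=\ell^2$ has norm $|\cdot|$ and standard basis $(e_n)$, the finitely supported sequences form $c_{00}$, and $P_N$ is the projection onto the first $N$ coordinates.
We write $\ip{y}{x}:=\sum_n y_nx_n$ whenever the series converges.
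The constants $C$ and $c>0$ may change from line to line.

The Hellinger metric and affinity of two probability measures are related by
\[
\dH(\mu,\nu)^2=\int\bigl(\sqrt{\rd\mu}-\sqrt{\rd\nu}\bigr)^2=2-2A(\mu,\nu),\qquad A(\mu,\nu):=\int\sqrt{\rd\mu\,\rd\nu}.
\]
The maximal value $\dH=\sqrt2$ is attained exactly by mutually singular measures.
Since $s\mapsto\cosh\sqrt s$ is convex, Jensen's inequality shows that, for any real random variable $\xi$,
\begin{equation}\label{eq:cosh}
\E[\cosh\xi]\le e^M\quad\Longrightarrow\quad\E[\xi^2]^{1/2}\le M+\log2 .
\end{equation}

\subsection{Bayesian inverse problems}

Given a Borel prior $\mu_0$ on $\UU$ and a misfit $\Phi\colon\UU\times\YY\to\R$, the posterior is
\begin{equation}\label{eq:Bayes}
\frac{\rd\mu^y}{\rd\mu_0}(u)=\frac{\exp(-\Phi(u;y))}{Z(y)},\qquad Z(y):=\E_{u\sim\mu_0}\bigl[\exp(-\Phi(u;y))\bigr].
\end{equation}
The principal case is additive Gaussian noise, which we write in coordinates that make it white.
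Let $\eta=(\eta_n)$ have independent standard normal entries, and let $\varrho$ be its law.

\begin{definition}
A \textbf{data space} is a separable quasi-Banach space $\YY\subset\R^\N$ such that the coordinates are continuous, $c_{00}$ is a dense subspace, and $\varrho(\YY)=1$.
\end{definition}

Every non-degenerate centred Gaussian measure on a separable Banach space has this form: take as coordinates a separating sequence of continuous functionals, orthonormalised with respect to the measure.
In finite dimension, $\N$ is replaced by a finite set.
By the Cameron--Martin theorem, $\YY\cap(\YY+h)\neq\emptyset$ for $h\in\HH$, so $\HH\subset\YY$; the inclusion is continuous by the closed graph theorem.
The support of $\varrho$ is invariant under translation by $c_{00}$, so it is all of $\YY$.

\begin{lemma}\label{lem:linear}
If $T$ is a bounded linear map from a data space into a separable Hilbert space, then $\sum_n\|Te_n\|^2<\infty$ and $T\eta=\sum_n\eta_nTe_n$ a.s.
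\end{lemma}

\begin{proof}
If $T$ is real-valued, then $(Te_n)\in\ell^2$, since $T$ is bounded on $\HH$.
The variable $T\eta-\sum_n\eta_nTe_n$ is odd and does not depend on any finite set of coordinates, so it vanishes a.s.\ by the zero-one law.
In general, this shows that $T\eta$ is a Gaussian vector with $\E\|T\eta\|^2=\sum_n\|Te_n\|^2$, which is finite by Fernique's theorem.
The expansion follows from the real-valued case.
\end{proof}

The \textbf{Gaussian noise model} is
\begin{equation}\label{eq:model}
y=G(u)+\eta,\qquad u\sim\mu_0\text{ independent of }\eta,
\end{equation}
where $\YY$ is a data space and $G\colon\UU\to\YY$ is Borel.
A \textbf{version} of the posterior is any regular conditional distribution $y\mapsto\mu^y$ of $u$ given $y$.
If $G$ takes values in $\HH$, then the law of $y$ is equivalent to $\varrho$, and every version satisfies \eqref{eq:Bayes} for $\varrho$-a.e.\ $y$, with
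\begin{equation}\label{eq:CM}
\Phi(u;y)=\tfrac12|G(u)|^2-\ip{y}{G(u)} .
\end{equation}
Here the series converges for $\mu_0\otimes\varrho$-a.e.\ $(u,y)$, but need not be continuous in $y$.
Formula \eqref{eq:CM} also makes sense at every $h\in\HH$, where $0<Z(h)\le\exp(|h|^2/2)$.

\subsection{Stable distributions}

As in Sullivan (2017), $\mathcal S(\alpha,\beta,\gamma,\delta;0)$ is the stable law with index $\alpha$, skewness $\beta$, scale $\gamma$, and location $\delta$ in Parametrisation 0 of Nolan (2020).
It is the law of $\delta+\gamma\theta$ with $\theta\sim\mathcal S(\alpha,\beta,1,0;0)$.
Only one property is needed: for $0<\alpha<2$ and $|\beta|\le\beta_0<1$, the density $\rho$ of $\theta$ satisfies
\begin{equation}\label{eq:density}
c(1+|t|)^{-1-\alpha}\le\rho(t)\le C(1+|t|)^{-1-\alpha}\qquad\text{for all }t\in\R,
\end{equation}
with constants that depend only on $\alpha$ and $\beta_0$.
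This follows from the standard power-law tail asymptotics (Nolan, 2020, Chapter 1).
For the uniformity, write $\theta$ as a bounded shift of the difference of two independent totally skewed variables with scales $((1\pm\beta)/2)^{1/\alpha}$.

\section{Well-posedness of Bayesian inverse problems with arbitrary priors}\label{sec:general}

We begin with a general misfit.
That the Hellinger speed of a curve of measures is half the square root of its Fisher information is classical (H\'ajek, 1972; van der Vaart, 1998, Chapter 7).
The following form of that principle assumes only what Sullivan (2017, Theorem 4.3) assumes in order to define the posterior.

\begin{theorem}[General misfits]\label{thm:misfit}
Let $\Phi$ be measurable in $u$ and continuous in $y$, and let $y_t:=(1-t)y_0+ty_1$ for $t\in[0,1]$.
Suppose that $\sup_t\exp(-\Phi(\cdot;y_t))\in L^1(\mu_0)$, and put $\Delta_t(u,u'):=\Phi(u;y_t)-\Phi(u';y_t)$.
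For $L\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dH(\mu^{y_s},\mu^{y_t})\le L|s-t|$ for all $s,t\in[0,1]$;
\item[(b)] $t\mapsto\Delta_t(u,u')$ is absolutely continuous for $\mu_0\otimes\mu_0$-a.e.\ $(u,u')$, and, for a.e.\ $t$,
\[
\iint(\partial_t\Delta_t)^2\,\rd\mu^{y_t}\,\rd\mu^{y_t}\le8L^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By dominated convergence, $Z(y_t)$ is continuous and positive.

Assume (a).
The curve $f_t:=(\rd\mu^{y_t}/\rd\mu_0)^{1/2}$ is $L$-Lipschitz in the Hilbert space $L^2(\mu_0)$, so it is the integral of a derivative $\dot f_t$ of norm at most $L$.
For a.e.\ $u$, the identity $f_t(u)=f_0(u)+\int_0^t\dot f_s(u)\,\rd s$ holds at all rational $t$, and hence at all $t$ by continuity.
Since $f_t>0$, the function $\Delta_t(u,u')=2\log f_t(u')-2\log f_t(u)$ is absolutely continuous.
The integral in (b) equals $2\Var_{\mu^{y_t}}(2\dot f_t/f_t)\le8L^2$.

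Assume (b), and fix $u'$ such that $\varphi_t(u):=\Delta_t(u,u')$ is absolutely continuous for a.e.\ $u$.
The misfit $\varphi_t$ defines the same posteriors, and $\Var_{\mu^{y_t}}(\dot\varphi_t)\le4L^2$ for a.e.\ $t$.
Let $U_k:=\{|\varphi_0|+\int_0^1|\dot\varphi_t|\,\rd t\le k\}$, and let $g_t$ be the square root of the $\mu_0$-density of $\mu^{y_t}(\,\cdot\mid U_k)$.
Then $g_t(u)$ is absolutely continuous in $t$, and
\[
\dot g_t=-\tfrac12\bigl(\dot\varphi_t-\E_{\mu^{y_t}}[\dot\varphi_t\mid U_k]\bigr)g_t,\qquad
\|\dot g_t\|_{L^2(\mu_0)}^2\le L^2/\mu^{y_t}(U_k).
\]
The integrable majorant gives $\inf_t\mu^{y_t}(U_k)\to1$.
Integrating in $t$ and letting $k\to\infty$ proves (a).
\end{proof}

On a segment in $\B_r$, condition \eqref{eq:Sullivan} implies (b), because $\Var_{\mu^{y_t}}(\partial_t\Phi)$ is at most $\|y_1-y_0\|^2/Z(y_t)$ times the expectation in \eqref{eq:Sullivan}.
However, Theorem \ref{thm:misfit} still presupposes a continuous, dominated likelihood, and with infinite-dimensional data there is often none.
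The rest of this section removes that presupposition for the model \eqref{eq:model}.

Suppose first that $G$ takes values in $\HH$.
Let $\pi$ be the measure given by \eqref{eq:Bayes} and \eqref{eq:CM} at $y=0$, let $X:=G-\E_\pi[G]$, and define
\[
K(h):=\log\E_\pi\bigl[\exp\ip{h}{X}\bigr]\qquad\text{for }h\in\HH .
\]
The function $K$ is convex, continuous on $\HH$, and non-negative, and
\begin{equation}\label{eq:sym}
K(h)+K(-h)=\log\bigl(Z(h)Z(-h)/Z(0)^2\bigr).
\end{equation}

\begin{definition}
Let $K_R:=\sup\{K(h):h\in\HH\cap\B_R\}$.
The \textbf{critical radius} is
\[
r_*:=\sup\{R>0:K_R<\infty\}\in[0,\infty],\qquad\sup\emptyset:=0 .
\]
If $G(u)\in x_0+\HH$ a.s.\ for some $x_0\in\YY$, we first subtract $x_0$ from $G$ and $y$, so that balls are centred at $x_0$.
If there is no such $x_0$, then $r_*:=0$.
\end{definition}

By \eqref{eq:sym}, $K_R<\infty$ exactly when $Z(h)Z(-h)$ is bounded on $\HH\cap\B_R$.
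By continuity, it is enough to test $h\in c_{00}\cap\B_R$.

\begin{theorem}[Critical radius]\label{thm:main}
Consider the model \eqref{eq:model}, with any prior and any Borel forward map.
\begin{enumerate}
\item[(i)] If $r_*>0$, then exactly one version of the posterior is locally Lipschitz on all of $\YY$.
For $0<r<R<r_*$, it satisfies
\begin{equation}\label{eq:Lip}
\dH(\mu^y,\mu^{y'})\le\frac{K_R+\log2}{2(R-r)}\,\|y-y'\|\qquad\text{for all }y,y'\in\B_r .
\end{equation}
\item[(ii)] If $r_*=0$, then $\sup_{y,y'\in V}\dH(\mu^y,\mu^{y'})=\sqrt2$ for every version and every non-empty open $V\subseteq\YY$.
\item[(iii)] If $r>r_*$, then, for every version and every $\delta>0$,
\[
\sup\bigl\{\dH(\mu^y,\mu^{y'}):y,y'\in\B_r,\ \|y-y'\|<\delta\bigr\}=\sqrt2 .
\]
\end{enumerate}
In particular, if some version is continuous at one point, then some version is locally Lipschitz everywhere.
\end{theorem}

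\begin{proof}
(i) Let $0<R<r_*$.
By \eqref{eq:cosh}, the map $h\mapsto\ip{h}{X}$ is bounded from $\HH\cap\B_R$ into $L^2(\pi)$, so it extends to a bounded linear map $T\colon\YY\to L^2(\pi)$.
Extend $K$ to $\YY$ by $K(y):=\log\E_\pi[e^{Ty}]\in[0,\infty]$.
The extension is convex, and $K\le K_R$ on $\B_R$ by Fatou's lemma.
The open sets $h+\B_{R/2}$, for $h\in\HH$, cover $\YY$, and on such a set
\[
K(y)\le\tfrac12K(2h)+\tfrac12K(2(y-h))\le\tfrac12K(2h)+\tfrac12K_R .
\]
Thus $K$ is finite and locally bounded on $\YY$, and we may define $\mu^y:=e^{Ty-K(y)}\pi$ for every $y$.
By Lemma \ref{lem:linear}, $Ty=\ip{y}{X}$ holds $\varrho\otimes\pi$-a.e., so $\mu^y$ agrees with \eqref{eq:Bayes} for $\varrho$-a.e.\ $y$.

Let $y,y'\in\B_r$, $y_t:=(1-t)y+ty'$, and $v\in\B_{R-r}$.
Each of $y_t\pm v$ is a convex combination of $Ry/r$, $Ry'/r$, and $\pm Rv/(R-r)$, all of which lie in $\B_R$.
Hence $K(y_t\pm v)\le K_R$.
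As $K(y_t)\ge0$, it follows that $\E_{\mu^{y_t}}[\cosh Tv]\le e^{K_R}$.
The function $k(t):=K(y_t)$ is the logarithm of an everywhere finite Laplace transform, so it is smooth, and \eqref{eq:cosh} and homogeneity give
\[
k''(t)=\Var_{\mu^{y_t}}\bigl(T(y'-y)\bigr)\le\Bigl(\frac{K_R+\log2}{R-r}\Bigr)^2\|y'-y\|^2 .
\]
Direct calculation shows that
\begin{equation}\label{eq:affinity}
-2\log A(\mu^y,\mu^{y'})=K(y)+K(y')-2K\bigl(\tfrac12(y+y')\bigr).
\end{equation}
The left-hand side is at least $\dH(\mu^y,\mu^{y'})^2$, and the right-hand side is at most $\frac14\max_{[0,1]}k''$.
This proves \eqref{eq:Lip}.
The same argument applies in any ball on which $K$ is bounded, whatever its centre, so $y\mapsto\mu^y$ is locally Lipschitz.
Uniqueness holds because $\varrho$ has full support.

(ii) Suppose that some version has $A(\mu^y,\mu^{y'})\ge a>0$ for all $y,y'\in V$.
We show that $r_*>0$.
Choose a non-empty open $V'$ and $\varepsilon>0$ with $V'+\B_\varepsilon\subseteq V$.
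Let $\nu$ be the law of $y$, and note that $\nu(V')>0$.

For $h\in c_{00}$, the law of $(u,y-h)$ has density $\exp(\ip{h}{G(u)}-\ip{h}{y}-\frac12|h|^2)$ with respect to that of $(u,y)$.
Conditioning on the second component gives $\mu^{y+h}\propto e^{\ip{h}{G}}\mu^y$ for $\nu$-a.e.\ $y$.
Therefore, for $\nu$-a.e.\ $y\in V'$ and all rational $h\in c_{00}\cap\B_\varepsilon$, the integral below equals $A(\mu^{y+h},\mu^{y-h})^{-2}$, and so
\begin{equation}\label{eq:mgf}
\iint\exp\ip{h}{G(u)-G(u')}\,\rd\mu^y(u)\,\rd\mu^y(u')\le a^{-2}.
\end{equation}
By Fatou's lemma, \eqref{eq:mgf} extends to all $h\in c_{00}\cap\B_\varepsilon$.

For such $y$, \eqref{eq:cosh} shows that $h\mapsto\ip{h}{G(u)-G(u')}$ extends to a bounded map $\YY\to L^2(\mu^y\otimes\mu^y)$.
By Lemma \ref{lem:linear}, $G(u)-G(u')\in\HH$ holds $\mu^y\otimes\mu^y$-a.s.
Thus, under $\mu^y$, the map $G$ takes values in a single coset of $\HH$.
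No two of these measures $\mu^y$ are mutually singular, so the coset $x_0+\HH$ is the same for all of them.
Hence $\PP[G(u)\notin x_0+\HH,\ y\in V']=0$.
Since $\PP[y\in V'\mid u]>0$ for every $u$, it follows that $G(u)\in x_0+\HH$ a.s.

We may therefore assume that $G$ takes values in $\HH$.
Then \eqref{eq:mgf} reads $Z(y+h)Z(y-h)\le a^{-2}Z(y)^2$ for $\varrho$-a.e.\ $y\in V'$.
As $\varrho$ is symmetric, one such $y$ has both $Z(y)$ and $Z(-y)$ finite.
By the Cauchy--Schwarz inequality, $Z(\pm h/2)^2\le Z(y\pm h)Z(-y)$, whence
\[
Z(h/2)Z(-h/2)\le a^{-1}Z(y)Z(-y)\qquad\text{for all }h\in c_{00}\cap\B_\varepsilon .
\]
Thus $r_*\ge\varepsilon/2$.

(iii) By (ii), we may assume that $r_*>0$.
Suppose that some version has $A(\mu^y,\mu^{y'})\ge a>0$ whenever $y,y'\in\B_r$ and $\|y-y'\|<\delta$.
It agrees with the continuous version on a dense set, so the continuous version has the same property.
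Fix an integer $N>2r/\delta$.
For $y\in\B_r$ and $|j|<N$, \eqref{eq:affinity} gives
\[
K\bigl(\tfrac{j+1}Ny\bigr)+K\bigl(\tfrac{j-1}Ny\bigr)-2K\bigl(\tfrac jNy\bigr)\le2\log(1/a).
\]
Multiplying by $N-|j|$ and summing over $j$ yields $K(y)+K(-y)\le2N^2\log(1/a)$.
Hence $K_r<\infty$, which contradicts $r>r_*$.
\end{proof}

\begin{remark}
If $\YY=\R^n$ with the Euclidean norm, then $K_R\le R^2/2+R\,|\E_\pi[G]|-\log Z(0)$.
Hence $r_*=\infty$, and taking $R=2r$ in \eqref{eq:Lip} gives a Lipschitz constant $O(r)$ as $r\to\infty$, for every prior and every $G$.
By comparison, the growth condition in Sullivan (2017, Example 4.8) fails for every non-zero linear $G$ with a non-trivial kernel.
\end{remark}

The data space is a modelling choice, and one may hope to cure ill-posedness by strengthening its norm.
This is possible exactly when the normalising constant survives any inflation of the noise.
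The norm constructed below is a measurable norm in the sense of Gross (1967).

\begin{theorem}[Existence of a good data space]\label{thm:space}
Let $G\colon\UU\to\HH$ be Borel.
The following are equivalent:
\begin{enumerate}
\item[(a)] $r_*>0$ for some data space;
\item[(b)] $r_*=\infty$ for some Banach data space;
\item[(c)] $Z(t\eta)<\infty$ a.s., for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K(t\eta):=\log\E_\pi[\exp\ip{t\eta}{X}]$, which is a.s.\ defined in $(-\infty,\infty]$.
Condition (c) says that it is a.s.\ finite.
Clearly (b) implies (a), and (a) implies (c) by the proof of Theorem \ref{thm:main}(i).

Assume (c).
We use L\'evy's reflection argument.
Let $\eta^{(N)}:=2P_N\eta-\eta$, which has the same law and the same first $N$ coordinates as $\eta$.
By convexity, $K(tP_N\eta)\le\max\{K(t\eta),K(t\eta^{(N)})\}$.
Partitioning according to the first $N$ at which $K(tP_N\eta)>M$ gives
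\[
\PP\Bigl[\sup_NK(tP_N\eta)>M\Bigr]\le2\,\PP[K(t\eta)>M].
\]
Hence, a.s., $\sup_NK(tP_N\eta)<\infty$ for all $t\in\R$.
The functions $\exp\ip{t(P_{N'}-P_N)\eta}{X}$ are then bounded in $L^2(\pi)$, by the Cauchy--Schwarz inequality, and tend to $1$ $\pi$-a.s.\ as $N,N'\to\infty$.
Therefore, a.s.,
\begin{equation}\label{eq:Cauchy}
K\bigl(t(P_{N'}-P_N)\eta\bigr)\to0\qquad\text{as }N,N'\to\infty,\text{ for all }t\in\R .
\end{equation}

For $j\in\N$, choose $M_j\ge1$ with $\PP[\sup_{N,\pm}K(\pm4^jP_N\eta)>M_j]\le2^{-j}$.
Let $p_j$ be the Minkowski functional of the symmetric, convex, absorbing set $\{h\in c_{00}:K(\pm h)\le M_j\}$, and let $p:=\sup_j2^jp_j$.
By the Borel--Cantelli lemma, a.s.\ $\sup_Np_j(P_N\eta)\le4^{-j}$ for all large $j$.
By \eqref{eq:Cauchy}, $(P_N\eta)$ is a.s.\ Cauchy for each $p_j$.
It follows that $(P_N\eta)$ is a.s.\ finite and Cauchy for $p$.
Since $\eta_n\neq0$ a.s., $p$ is a finite seminorm on $c_{00}$.

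Let $\YY$ be the closure of $c_{00}$ in the Banach space of all sequences with
\[
\|y\|:=\sup_N\bigl(p(P_Ny)+|y_N|/N\bigr)<\infty .
\]
Then $\|\eta-P_N\eta\|\to0$ a.s., so $\YY$ is a data space.
If $h\in c_{00}$ and $\|h\|<2^j$, then $p_j(h)<1$, and so $K(h)\le M_j$.
Thus $r_*=\infty$.
\end{proof}

\section{Well-posedness and ill-posedness with stable priors}\label{sec:stable}

We now specialise \eqref{eq:model} to the series priors of Sullivan (2017, Section 3).

\begin{assumption}\label{ass:stable}
The prior is the law of a series $u=\sum_nu_n\psi_n$ that converges a.s.\ in $\UU$.\footnote{The $\psi_n$ need not form a basis.
Convergence is assumed directly because the criterion $(\gamma_n)\in\ell^\alpha$ of Sullivan (2017, Theorem 3.4) is insufficient when the exponent $q$ there is less than $\alpha$: take $\UU=\ell^1$, $\alpha=3/2$, and $\gamma_n=1/n$.}
The coefficients $u_n\sim\mathcal S(\alpha,\beta_n,\gamma_n,\delta_n;0)$ are independent, with $0<\alpha<2$, $\sup_n|\beta_n|<1$, and $\gamma_n>0$.
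The map $G\colon\UU\to\HH$ is bounded and linear, and $G\psi_n\ne0$.
\end{assumption}

This assumption is in force throughout the section.
Put $\|x\|_*:=\sup\{\ip{h}{x}:h\in\HH,\ \|h\|\le1\}\in[0,\infty]$ for $x\in\HH$, and
\[
f_n:=\frac{G\psi_n}{|G\psi_n|},\qquad b_n:=\gamma_n|G\psi_n|,\qquad a_n:=\|f_n\|_*,\qquad\lambda_n:=\log(2+1/b_n).
\]
Only $a_n$ depends on the data space.
We have $G(u)=\sum_n(d_n+\xi_n)f_n$, where $d_n:=\delta_n|G\psi_n|$ and the $\xi_n/b_n$ are independent with densities obeying \eqref{eq:density}.
Primes will denote independent copies.
Since the series converges, $\xi_n-\xi_n'\to0$ a.s., so $(b_n)\in\ell^\alpha$ by the Borel--Cantelli lemma.
Consequently $\sum_n\xi_n^2<\infty$ a.s., and $d_n\to0$.
For $v\in c_{00}$, write $x_v:=\sum_nv_nf_n$.

The obstruction to well-posedness is that a few large coefficients cost only polynomially much.

\begin{lemma}\label{lem:lower}
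There is a constant $C$ such that, for every set $S$ of $k\ge1$ indices, every $v$ supported in $S$, and every $h\in\HH$,
\begin{align*}
\log\bigl(Z(h)Z(-h)\bigr)\ge{}&\ip{h}{x_v}-\frac2k\sum_{n\in S}|\ip{h}{f_n}|-\tfrac12\bigl(|x_v|+C\sqrt k\bigr)^2\\
&-2k\log k-Ck-\sum_{n\in S}\bigl(\alpha\lambda_n+(1+\alpha)\log(1+|v_n|)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The vector $w:=G(u)-\sum_{n\in S}\xi_nf_n$ is independent of $(\xi_n)_{n\in S}$, and $|w|\le|G(u)|+\sqrt k\,(\sum_n\xi_n^2)^{1/2}$.
Hence $\PP[|w|\le C_0\sqrt k]\ge\frac12$, with $C_0$ independent of $S$.
In the identity
\begin{equation}\label{eq:ZZ}
Z(h)Z(-h)=\E\Bigl[\exp\bigl(\ip{h}{G(u)-G(u')}-\tfrac12|G(u)|^2-\tfrac12|G(u')|^2\bigr)\Bigr],
\end{equation}
restrict to the event that $|w|,|w'|\le C_0\sqrt k$ and that $|\xi_n-v_n|,|\xi_n'|\le1/k$ for all $n\in S$.
On this event, $|G(u)|\le|x_v|+1+C_0\sqrt k$ and $|G(u')|\le1+C_0\sqrt k$, while
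\[
\ip{h}{G(u)-G(u')}\ge\ip{h}{x_v}-\frac2k\sum_{n\in S}|\ip{h}{f_n}|+\ip{h}{w-w'}.
\]
Since $w$ and $w'$ are exchangeable and $\cosh\ge1$, we have $\E[e^{\ip{h}{w-w'}};\,|w|,|w'|\le C_0\sqrt k]\ge\frac14$.
Finally, \eqref{eq:density} and the boundedness of $(b_n)$ give $\PP[|\xi_n'|\le1/k]\ge c/k$ and $\PP[|\xi_n-v_n|\le1/k]\ge ck^{-1}b_n^\alpha(1+|v_n|)^{-1-\alpha}$.
Multiplying these bounds proves the claim.
\end{proof}

The next lemma is where the separability of $\YY$ enters.
It adapts Sudakov's entropy criterion for continuous Gaussian processes (Ledoux and Talagrand, 1991, Section 3.3).
Call $(f_n)$ \textbf{separated} if $\inf_{m\ne n}|f_m-f_n|>0$; every Riesz sequence is separated.

\begin{lemma}\label{lem:Sudakov}
If $(f_n)$ is separated and $a_n^2\le C\lambda_n$ for all $n$, then $(b_n)\in\ell^p$ for every $p>0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$.
Since $c_{00}$ is dense in the separable space $\YY$, there is a finite set $F\subset c_{00}$ with $\PP[\eta\in F+\B_\varepsilon]>\frac12$.
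The functional $\ip{\cdot}{f_n}$ extends to $\YY$ with norm $a_n$, and by Lemma \ref{lem:linear} the extension equals $\ip{\eta}{f_n}$ a.s.
Hence, with probability more than $\frac12$,
\[
\ip{\eta}{f_n}\le\max_{h\in F}|h|+\varepsilon L\qquad\text{for all $n$ with }a_n\le L .
\]
The mean and median of a maximum of standard Gaussian variables differ by at most a universal constant.
Sudakov's inequality states that the mean of the maximum of $N$ such variables, at mutual $L^2$ distances at least $\delta$, is at least $c\delta\sqrt{\log N}$.
Therefore $N(L):=\#\{n:a_n\le L\}$ satisfies $\log N(L)\le C(C_\varepsilon+\varepsilon L)^2$, with $C$ independent of $\varepsilon$.
Thus $\log N(L)=o(L^2)$, and $\sum_n\exp(-sa_n^2)<\infty$ for every $s>0$.
Since $b_n\le Ce^{-\lambda_n}\le C\exp(-ca_n^2)$, the claim follows.
\end{proof}

\begin{theorem}[Critical radius of a stable prior]\label{thm:radius}
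If some $a_n$ is infinite, then $r_*=0$.
Otherwise,
\begin{equation}\label{eq:radius}
r_*\le\liminf_{n\to\infty}\frac{\sqrt{2\alpha\log(1/b_n)}}{a_n},
\end{equation}
with equality if the vectors $G\psi_n$ are orthogonal.
\end{theorem}

\begin{proof}
Let $0<r<r_*$ and $0\le s<ra_n$, and choose $h\in\HH\cap\B_r$ with $\ip{h}{f_n}=s$.
Lemma \ref{lem:lower}, with $S=\{n\}$ and $v_n=s$, gives $\frac12s^2-C(1+s)\le\alpha\lambda_n$, where $C$ does not depend on $n$ or $s$.
Hence
\begin{equation}\label{eq:an}
ra_n\le\sqrt{2\alpha\lambda_n}+C\qquad\text{for all }n .
\end{equation}
As $b_n\to0$, this proves the first claim and \eqref{eq:radius}.

Now let the $f_n$ be orthonormal, and let $r>0$ be less than the right-hand side of \eqref{eq:radius}.
By Lemma \ref{lem:Sudakov}, $(b_n)\in\ell^p$ for all $p>0$.
Since $G(u)\in\HH$ and $(\xi_n)\in\ell^2$ a.s., the vector $d:=\sum_nd_nf_n$ lies in $\HH$.
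By independence and Fatou's lemma,
\[
Z(h)\le e^{\ip{h}{d}}\liminf_{N\to\infty}\prod_{n\le N}z_n(s_n),\qquad
z_n(s):=\E\bigl[e^{s\xi_n-\xi_n^2/2}\bigr],\quad s_n:=\ip{h}{f_n}-d_n .
\]
For $h\in\HH\cap\B_r$, we have $|s_n|\le ra_n+|d_n|$.
So there are $\kappa>0$ and $n_0$, independent of $h$, such that $s_n^2/2\le\alpha(1-2\kappa)\log(1/b_n)$ for $n\ge n_0$.
Splitting the expectation at $|\xi_n|=b_n^\kappa$ gives, for these $n$,
\[
z_n(s_n)\le\exp(|s_n|b_n^\kappa)+Cb_n^{\alpha(1-\kappa)}e^{s_n^2/2}\le1+Cb_n^{\kappa/2}+Cb_n^{\alpha\kappa}.
\]
The remaining factors are at most $e^{s_n^2/2}$, so the product is bounded uniformly in $h$.
The factors $e^{\pm\ip{h}{d}}$ cancel in $Z(h)Z(-h)$, and therefore $r\le r_*$.
\end{proof}

\begin{theorem}[Decay needed for well-posedness]\label{thm:decay}
If $(b_n)\in\ell^p$ for every $p>0$, then $r_*=\infty$ for some Banach data space.
If $(b_n)\notin\ell^p$ for some $p>0$ and $(f_n)$ is separated, then $r_*=0$ for every data space.
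\end{theorem}

\begin{proof}
The second claim follows from \eqref{eq:an} and Lemma \ref{lem:Sudakov}.
For the first, we verify Theorem \ref{thm:space}(c).

Since $\PP[|\xi_n|>\sqrt{b_n}]\le Cb_n^{\alpha/2}$, the set $S:=\{n:|\xi_n|>\sqrt{b_n}\}$ is a.s.\ finite.
Hence $\sum_n|\xi_n|<\infty$ a.s., and $d:=\sum_nd_nf_n$ converges in $\HH$.
Write $G(u)=x+w$ with $x:=\sum_{n\in S}\xi_nf_n$.
Then, a.s.,
\[
|w|\le B:=|d|+\sum_n\sqrt{b_n},\qquad
|\ip{\eta}{w}|\le W:=|\ip{\eta}{d}|+\sum_n\sqrt{b_n}\,|\ip{\eta}{f_n}|<\infty .
\]
For a finite set $I$, let $\chi_I$ be the length of the orthogonal projection of $\eta$ onto the span of $\{f_n:n\in I\}$.
Then $\chi_I^2$ is chi-squared with at most $|I|$ degrees of freedom, so $\E[\exp(\chi_I^2/4)]\le2^{|I|/2}$.
Now
\[
t\ip{\eta}{G(u)}-\tfrac12|G(u)|^2\le t\chi_S|x|+tW-\tfrac14|x|^2+\tfrac12B^2\le t^2\chi_S^2+tW+\tfrac12B^2 .
\]
Averaging over $u$ gives
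\[
Z(t\eta)\le e^{tW+B^2/2}\,\Sigma,\qquad\Sigma:=\sum_{I\text{ finite}}e^{t^2\chi_I^2}\prod_{n\in I}Cb_n^{\alpha/2}.
\]
With $q:=\min\{1,1/(4t^2)\}$, the subadditivity of $s\mapsto s^q$ yields $\E[\Sigma^q]\le\prod_n(1+\sqrt2\,C^qb_n^{\alpha q/2})<\infty$.
Thus $Z(t\eta)<\infty$ a.s.
\end{proof}

Without orthogonality, several large coefficients may nearly cancel in $\HH$ and leave a vector that is large in $\|\cdot\|_*$.
This is the only additional obstruction.
Define
\[
\Lambda(v):=\sum_{n:\,v_n\ne0}\bigl(\lambda_n+\log(1+|v_n|)\bigr)\qquad\text{for }v\in c_{00}.
\]
The splitting by order statistics in the next proof is borrowed from the theory of stable processes (Ledoux and Talagrand, 1991, Chapter 5).

\begin{theorem}[General linear forward maps]\label{thm:linear}
Suppose that $(b_n)\in\ell^p$ for some $p<\alpha$.
For any data space, $r_*>0$ if and only if there is a constant $C_1$ such that
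\begin{equation}\label{eq:criterion}
\|x_v\|_*\le C_1\bigl(|x_v|^2+\Lambda(v)\bigr)\qquad\text{for all }v\in c_{00}.
\end{equation}
The `only if' part holds without the summability hypothesis.
\end{theorem}

\begin{proof}
Let $0<r<r_*$, and let $v\ne0$ have support $S$ of size $k$.
Clearly $k\le C\Lambda(v)$.
By Jensen's inequality, $\alpha\sum_{n\in S}\lambda_n\ge k\log(k/\sum_nb_n^\alpha)$, so $k\log k\le C\Lambda(v)$.
By \eqref{eq:an}, $\sum_{n\in S}|\ip{h}{f_n}|\le C\Lambda(v)$ for $h\in\HH\cap\B_r$.
Lemma \ref{lem:lower} now gives $\ip{h}{x_v}\le C(|x_v|^2+\Lambda(v))$ for all such $h$, which is \eqref{eq:criterion}.

Conversely, assume \eqref{eq:criterion}.
Taking $v=\sqrt{\lambda_n}\,e_n$ shows that $a_n^2\le C\lambda_n$.
Let $\zeta_n:=\xi_n-\xi_n'$ and $z:=\sum_n\zeta_nf_n$.
The $\zeta_n$ are independent and symmetric, and $\PP[|\zeta_n|>t]\le Cb_n^\alpha t^{-\alpha}$ for all $t>0$.
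By \eqref{eq:ZZ},
\begin{equation}\label{eq:ZZz}
Z(h)Z(-h)\le\E\bigl[\exp\bigl(\ip{h}{z}-\tfrac14|z|^2\bigr)\bigr].
\end{equation}

We first isolate a sparse part of $z$.
Choose $0<\kappa<\alpha$ with $\alpha(1-\kappa)-\kappa\ge p$, and put $\tau_{n,k}:=Db_n^\kappa k^{-1/\alpha}$, where $D\ge1$ is to be chosen.
The tail bound gives $\E[(1+|\zeta_n|)^\kappa;\,|\zeta_n|>\tau]\le Cb_n^\alpha\tau^{-\alpha}(1+\tau)^\kappa$, and hence
\[
m_{n,k}:=\E\bigl[e^{\kappa\lambda_n}(1+|\zeta_n|)^\kappa;\,|\zeta_n|>\tau_{n,k}\bigr]\le CD^{\kappa-\alpha}k\,b_n^p .
\]
Since $k^k/k!\le e^k$, we may fix $D$ so large that
\begin{equation}\label{eq:subsets}
\sum_{|I|=k}\prod_{n\in I}m_{n,k}\le\frac1{k!}\Bigl(\sum_nm_{n,k}\Bigr)^k\le2^{-k}\qquad\text{for all }k\ge1 .
\end{equation}
In particular, the event that at least $k$ indices satisfy $|\zeta_n|>\tau_{n,k}$ has probability at most $2^{-k}$.
Let $k$ be the largest integer for which this event occurs, and let $S:=\{n:|\zeta_n|>\tau_{n,k}\}$; if there is none, let $k:=0$ and $S:=\emptyset$.
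By maximality, $|S|=k$, and for each $j>k$ the $j^{\text{th}}$ largest of the numbers $|\zeta_n|/b_n^\kappa$ is at most $Dj^{-1/\alpha}$.
Since $\alpha<2$ and $(1+a_n^2)b_n^{2\kappa}$ is bounded, there is a deterministic $\sigma>0$ for which the first of the following bounds holds; the second follows from \eqref{eq:subsets}:
\begin{equation}\label{eq:split}
\sum_{n\notin S}(1+a_n^2)\zeta_n^2\le\sigma^2,\qquad\E\bigl[e^{\kappa\Lambda(\zeta_S)}\bigr]\le2 .
\end{equation}
Here $\zeta_S$ is the restriction of $(\zeta_n)$ to $S$.

Write $z=x+w$ with $x:=x_{\zeta_S}$.
Let $\E_0$ denote expectation conditional on the moduli $(|\zeta_n|)$.
These determine $S$ and $\Lambda(\zeta_S)$, and leave the signs independent and uniform.
For $h\in\HH\cap\B_1$, \eqref{eq:split} gives $\E_0[e^{2\ip{h}{w}}]\le e^{2\sigma^2}$.
Also, linearising with an independent white noise $\eta$, averaging over the signs, and applying Jensen's inequality,
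\[
\E_0\bigl[e^{|w|^2/4\sigma^2}\bigr]=\E_\eta\E_0\bigl[e^{\ip{\eta}{w}/(\sqrt2\sigma)}\bigr]
\le\E_\eta\Bigl[\exp\Bigl(\sum_{n\notin S}\frac{\zeta_n^2\ip{\eta}{f_n}^2}{4\sigma^2}\Bigr)\Bigr]\le\E\bigl[e^{\eta_1^2/4}\bigr]=\sqrt2 .
\]
Let $\varepsilon:=\min\{\frac14,\frac1{8\sigma^2}\}$, so that $\frac14|z|^2\ge\frac\varepsilon2|x|^2-\varepsilon|w|^2$.
Choose $0<r\le1$ with $C_1r\le\min\{\varepsilon/2,\kappa\}$.
For $h\in\HH\cap\B_r$, \eqref{eq:criterion} then gives
\[
\ip{h}{z}-\tfrac14|z|^2\le\kappa\Lambda(\zeta_S)+\ip{h}{w}+\varepsilon|w|^2 .
\]
By \eqref{eq:ZZz}, the conditional Cauchy--Schwarz inequality, and \eqref{eq:split}, $Z(h)Z(-h)\le2^{5/4}e^{\sigma^2}$.
Thus $r_*\ge r>0$.
\end{proof}

\begin{remark}
The hypothesis $p<\alpha$ holds whenever $b_n\asymp n^{-s}$, and it cannot be relaxed to $p=\alpha$.
Let $\|y\|^2=\sum_jy_j^2/j^2$, and let the coordinates of $G(u)$ be independent and symmetric $\alpha$-stable with scales $j^{-2/\alpha}$.
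Then $r_*=0$ by \eqref{eq:radius}.
Now represent the $j^{\text{th}}$ coordinate as a sum of $\lceil e^{j^2}\rceil$ independent, identically distributed stable terms, each with $f_n=e_j$.
This does not change the law of $G(u)$, but each of these terms has $\lambda_n\ge j^2/2$.
Hence $\|x_v\|_*\le\sum_jj\,|(x_v)_j|\le|x_v|^2+\Lambda(v)$, and \eqref{eq:criterion} holds.
\end{remark}

\begin{example}
Sullivan (2017, Section 1) compares Cauchy and Gaussian expansions in an orthonormal wavelet basis of $L^2([0,1])$, with scales $(j+1)^{-2}2^{-j}$ at level $j$.
Observe either function directly in white noise.

In the Cauchy case, $(b_n)\notin\ell^{1/2}$.
By Theorems \ref{thm:decay} and \ref{thm:main}, whatever the data space, every version of the posterior oscillates maximally on every open set.
The same is true whenever $(f_n)$ is separated and $b_n\ge cn^{-s}$ for some $s$, however large.

In the Gaussian case, take $\|y\|^2=\sum_nb_n^2y_n^2$, where $b_n$ is the standard deviation.
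Then $K(h)\le\frac12\|h\|^2$, so $r_*=\infty$.
Here $\|G(u)\|_*=\infty$ a.s., so $\Phi(u;\cdot)$ has no continuous extension from $\HH$ to $\YY$ for a.e.\ $u$.
Thus even the continuity hypothesis of Sullivan (2017) and Latz (2020) is not necessary for Lipschitz well-posedness.
\end{example}

\begin{example}
Consider the backward heat equation on the torus $(\R/2\pi\mathbb Z)^d$, so that $G=e^{T\Delta}$ with $T>0$.
Take a stable prior in the real Fourier basis with $\gamma_k=(1+|k|)^{-m}$, where $m\alpha>d$, and let $\YY=H^{-s}$ with $s>d/2$.
Then $a_k\sim|k|^s$ and $\log(1/b_k)\sim T|k|^2$, so Theorem \ref{thm:radius} gives
\[
r_*=\begin{cases}\infty,&\text{if }s<1,\\ \sqrt{2\alpha T},&\text{if }s=1,\\ 0,&\text{if }s>1.\end{cases}
\]
All three regimes occur when $d=1$.
When $d\ge2$, the BIP is ill-posed in every space $H^{-s}$ that carries the noise.
Nevertheless, $r_*=\infty$ in the closure of $c_{00}$ under the norm $\sup_k|y_k|/(1+|k|)^{1/2}$, for which $a_k=(1+|k|)^{1/2}$.
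\end{example}

\begin{remark}
Theorem \ref{thm:main} leaves open the behaviour on the ball of radius exactly $r_*$.
Its ill-posedness statements apply equally to the total variation metric, but make no claim about weaker topologies on measures or about non-separable data spaces.
Its proof relies on $\Phi$ being affine in $y$.
For non-Gaussian noise, Theorem \ref{thm:misfit} settles the case of a continuous, dominated likelihood; whether a comparable dichotomy holds beyond that case is not addressed here.
\end{remark}

\section*{References}

\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item N.~K. Chada, S. Lasanen, and L. Roininen. Posterior convergence analysis of $\alpha$-stable sheets, 2019. arXiv:1907.03086.
\item N. Cvetkovi\'c and H.~C. Lie. Upper and lower bounds for local Lipschitz stability of Bayesian posteriors, 2025. arXiv:2505.23541.
\item M. Dashti, S. Harris, and A.~M. Stuart. Besov priors for Bayesian inverse problems. \emph{Inverse Probl.\ Imaging}, 6:183--200, 2012.
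\item M. Dashti and A.~M. Stuart. The Bayesian approach to inverse problems. In \emph{Handbook of Uncertainty Quantification}. Springer, 2017. arXiv:1302.6989.
\item E. Dolera and E. Mainini. Lipschitz continuity of probability kernels in the optimal transport framework, 2020. arXiv:2010.08380.
\item L. Gross. Abstract Wiener spaces. In \emph{Proc.\ Fifth Berkeley Symp.}, vol.~II, part 1, pages 31--42, 1967.
\item J. H\'ajek. Local asymptotic minimax and admissibility in estimation. In \emph{Proc.\ Sixth Berkeley Symp.}, vol.~I, pages 175--194, 1972.
\item B. Hosseini. Well-posed Bayesian inverse problems with infinitely divisible and heavy-tailed prior measures. \emph{SIAM/ASA J.\ Uncertain.\ Quantif.}, 5:1024--1060, 2017.
\item I.~M. Johnstone and B.~W. Silverman. Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. \emph{Ann.\ Statist.}, 32:1594--1649, 2004.
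\item S. Lasanen. Posterior convergence for approximated unknowns in non-Gaussian statistical inverse problems, 2011. arXiv:1112.0906.
\item J. Latz. On the well-posedness of Bayesian inverse problems. \emph{SIAM/ASA J.\ Uncertain.\ Quantif.}, 8:451--482, 2020.
\item M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\item J.~P. Nolan. \emph{Univariate Stable Distributions}. Springer, 2020.
\item B. Sprungk. On the local Lipschitz stability of Bayesian inverse problems. \emph{Inverse Problems}, 36:055015, 2020.
\item A.~M. Stuart. Inverse problems: a Bayesian perspective. \emph{Acta Numer.}, 19:451--559, 2010.
\item T.~J. Sullivan. Well-posed Bayesian inverse problems and heavy-tailed stable quasi-Banach space priors. \emph{Inverse Probl.\ Imaging}, 11:857--874, 2017. arXiv:1605.05898.
\item A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
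\end{list}

\end{document}
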